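\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the best constants in Muckenhoupt's maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in Muckenhoupt's theorem for the centered Hardy--Littlewood maximal operator on $\R$, for every exponent and every value of the characteristic. For $1<p<\infty$ and $Q\ge1$, the supremum of its $L^p(w)$ norms over the weights with $[w]_{A_p}\le Q$ is the largest root of $C^p=p(p')^{p-1}Q(C-1)$. For $p=2$ this number is $2Q+2\sqrt{Q^2-Q}$. Over the weights with $[w]_{A_1}\le Q$ the supremum is $pQ(p-1)^{-1/p}(pQ-1)^{-1/p'}$. The upper bounds come from martingale inequalities. For the lower bounds we build periodic functions whose averages, at all points and all scales, stay close to the line segments traced by a given stopped martingale.

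The first constant is also optimal for the heat and Poisson maximal operators on $\R^d$, in every dimension, when the characteristic is measured by the corresponding semigroup.
\end{abstract}

\section{Introduction}

Weighted norm inequalities are a basic tool in harmonic analysis, elliptic equations, and probability. For a given operator, their study usually proceeds in three stages. One first describes the admissible weights, then finds the order of growth of the operator norm in terms of a characteristic of the weight, and finally asks for the exact bound. For the Hardy--Littlewood maximal operator, the first two stages were completed by Muckenhoupt \cite{Muckenhoupt} and Buckley \cite{Buckley}. This paper carries out the third for the centered operator on the line,
\[
 Mf(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f(y)|\dd y.
\]

Let $1<p<\infty$ and $p'=p/(p-1)$. A weight is a locally integrable function $w$ that is positive almost everywhere. We write $\sigma=w^{1-p'}$ for the dual weight and $\av{g}_I$ for the mean of $g$ over a bounded interval $I$. The Muckenhoupt characteristics are
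\[
 [w]_{A_p}=\sup_I\av w_I\av\sigma_I^{p-1},
 \qquad
 [w]_{A_1}=\sup_I\frac{\av w_I}{\essinf_Iw}.
\]
The operator $M$ is bounded on $L^p(w)$ exactly when $[w]_{A_p}<\infty$, and
\[
 \|M\|_{L^p(w)\to L^p(w)}\le c_p[w]_{A_p}^{1/(p-1)},
\]
with an exponent that cannot be lowered. The problem is to find the smallest function of $[w]_{A_p}$ that can stand on the right.

The function $C\mapsto C^p/(C-1)$ increases strictly on $[p',\infty)$ from $p(p')^{p-1}$ to infinity. For $Q\ge1$ we may therefore define $C_p(Q)$ as the unique solution $C\ge p'$ of
\begin{equation}\label{eq:C}
 C^p=p\,(p')^{p-1}\,Q\,(C-1).
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:Ap}
For every $1<p<\infty$ and every $Q\ge1$,
\[
 \sup_{[w]_{A_p}\le Q}\|M\|_{L^p(w)\to L^p(w)}=C_p(Q).
\]
\end{theorem}

\noindent Here $C_p(1)=p'$ and $C_p(Q)\sim p'(pQ)^{1/(p-1)}$ as $Q\to\infty$. Since $C_2(Q)=2Q+2\sqrt{Q^2-Q}$, the best constant in the linear $A_2$ bound for $M$ is $4$.

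We also solve the problem for the class $A_1$. Put
\begin{equation}\label{eq:K}
 K_p(Q)=\frac{pQ}{(p-1)^{1/p}(pQ-1)^{1/p'}}.
\end{equation}

\begin{theorem}\label{thm:A1}
For every $1<p<\infty$ and every $Q\ge1$,
\[
 \sup_{[w]_{A_1}\le Q}\|M\|_{L^p(w)\to L^p(w)}=K_p(Q).
\]
\end{theorem}

\noindent For $Q>1$ this is strictly less than the value $p'Q^{1/p}$ given by the martingale form of the Fefferman--Stein inequality; see \cite{FeffermanStein} and \cite[Section~3.2]{HNVW}. In both theorems the supremum is approached by continuous periodic weights.

The method gives exact norms for semigroup maximal functions in all dimensions. For $0<s\le1$ let $T_t=e^{-t(-\Delta)^s}$ on $\R^d$, and set
\[
 T^*f=\sup_{t>0}T_t|f|,
 \qquad
 [w]_{A_p,T}=\sup_{t>0,\ x\in\R^d}T_tw(x)\bigl(T_t\sigma(x)\bigr)^{p-1}.
\]
The choices $s=1$ and $s=1/2$ give the heat and Poisson maximal operators, with the heat and Poisson characteristics.

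\begin{corollary}\label{cor:semigroups}
For all $d\ge1$, $0<s\le1$, $1<p<\infty$ and $Q\ge1$,
\[
 \sup_{[w]_{A_p,T}\le Q}\|T^*\|_{L^p(w)\to L^p(w)}=C_p(Q).
\]
\end{corollary}

On the line, the classical characteristics can be kept for many other operators. By a \emph{kernel} on $\R^d$ we mean a nonnegative function $\Phi$ with integral one. We write $\Phi_t=t^{-d}\Phi(\cdot/t)$ and $M_\Phi f=\sup_{t>0}\Phi_t*|f|$. The kernels $\one_{[-1,0]}$ and $\one_{[0,1]}$ give the one-sided operators
\[
 M^\pm f(x)=\sup_{r>0}\frac1r\int_0^r|f(x\pm y)|\dd y.
\]

\begin{corollary}\label{cor:kernels}
Theorems~\ref{thm:Ap} and~\ref{thm:A1} remain true when $M$ is replaced by $M^+$, by $M^-$, or by $M_\varphi$ for any even kernel $\varphi$ on $\R$ that is nonincreasing on $(0,\infty)$.
\end{corollary}

We do not find the best constants for the uncentered operator, or for averages over balls when $d\ge2$. Section~\ref{sec:HL} determines the former up to a factor $2^{1/p}$ and gives a lower bound for the latter.

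\subsection{Historical background}

Muckenhoupt's characterization \cite{Muckenhoupt} dates from 1972, and Buckley \cite{Buckley} found the optimal power of $[w]_{A_p}$ in 1993. Lerner \cite{Lerner} gave a short proof of Buckley's estimate. Hyt\"onen and P\'erez \cite{HytonenPerez} refined it by means of the $A_\infty$ characteristic. These results leave the multiplicative constant undetermined.

Exact results are available for inequalities that involve the weight alone. Bojarski, Sbordone and Wik \cite{BSW} found the sharp integrability of $A_1$ weights on the line, and Vasyunin \cite{Vasyunin} found the sharp reverse H\"older inequalities for $A_p$ weights on an interval. Stolyarov and Zatitskiy \cite{SZ} showed by homogenization that such inequalities remain sharp on the circle and on the line.

The closest predecessor of Theorem~\ref{thm:Ap} is the work of Os\k ekowski \cite{Osekowski}, who solved the corresponding problem for maximal operators of dyadic type. His constant is $p/(p-1-\alpha)$, where $\alpha\in[0,p-1)$ solves $Q(1+\alpha)(p-1-\alpha)^{p-1}=(p-1)^{p-1}$. This is the number $C_p(Q)$. Thus Theorem~\ref{thm:Ap} says that the centered operator has exactly the martingale constant, although its weights must satisfy the $A_p$ condition on every interval. The martingale inequality in Lemma~\ref{lem:doob} is essentially his.

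For the classical operators, exact constants are scarce even without weights. Grafakos and Montgomery-Smith \cite{GMS} computed the $L^p(\R)$ norm of the uncentered operator, and Melas \cite{Melas} found the weak type $(1,1)$ constant of $M$. The equality $\|M\|_{L^p\to L^p}=p'$ was proved only recently, by Madrid \cite{Madrid} and by Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW}. The latter paper also treats semigroups. These results are the case $Q=1$ of ours.

From \cite{Madrid,CHMNW} we take the device of placing the steps of a stopped martingale at widely separated scales. In those papers it is enough to control finitely many averages, either in norm or outside a small set. The characteristic of a weight, however, is a supremum over all intervals, and a single bad interval changes it. The principle that a martingale whose steps stay in the $A_p$ domain can be turned into a periodic weight is due to Stolyarov and Zatitskiy \cite{SZ}. Proposition~\ref{prop:realization} is a continuous version of this principle. It applies to arbitrary kernels and recovers the martingale from the averages. The semigroup characteristics in Corollary~\ref{cor:semigroups} are those used by Petermichl and Volberg \cite{PV} and by Petermichl and Wittwer \cite{PW}.

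\section{Preliminaries}\label{sec:prelim}

\subsection{The weighted Doob inequality}\label{sec:doob}

Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_N$ be a filtration of a probability space. Let $f\ge0$ be a bounded random variable, and let $w>0$ be such that $w$ and $\sigma=w^{1-p'}$ are integrable. None of these variables has to be $\mathcal F_N$-measurable. We denote their conditional expectations given $\mathcal F_n$ by $f_n,w_n,\sigma_n$, and we put
\[
 y_n=\max_{0\le k\le n}f_k.
\]
We need Os\k ekowski's bound \cite{Osekowski} for an arbitrary filtration, so we include a proof. Like his, it uses a Bellman function.

\begin{lemma}\label{lem:doob}
If $w_n\sigma_n^{p-1}\le Q$ for $0\le n\le N$, then $\E(y_N^pw)\le C_p(Q)^p\,\E(f^pw)$.
\end{lemma}

\begin{proof}
Fix $0<t<1$. For $x,y\ge0$ and $u,v>0$ set
\[
 U(x,y,u,v)=y^pu-\frac Qt\bigl((1-t)x+ty\bigr)^pv^{1-p}.
\]
The function $(a,v)\mapsto a^pv^{1-p}$ is convex, so $U$ is concave in $(x,u,v)$ for fixed $y$. Suppose that $x\ge y$ and $uv^{p-1}\le Q$. Since $((1-t)x+ty)^p\le x^p-t(x^p-y^p)$, we have
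\[
 U(x,y,u,v)-U(x,x,u,v)\ge(x^p-y^p)(Qv^{1-p}-u)\ge0.
\]
This inequality and the conditional Jensen inequality give, for $1\le n\le N$,
\[
 \E U(f_n,y_n,w_n,\sigma_n)
 \le\E U(f_n,y_{n-1},w_n,\sigma_n)
 \le\E U(f_{n-1},y_{n-1},w_{n-1},\sigma_{n-1}).
\]
All terms are integrable because $\sigma_n^{1-p}\le w_n$. Moreover, $U(f_0,f_0,w_0,\sigma_0)\le0$. One more application of Jensen's inequality, conditionally on $\mathcal F_N$, yields $\E U(f,y_N,w,\sigma)\le0$. As $\sigma^{1-p}=w$, this means that
\[
 t\,\E(y_N^pw)\le Q\,\E\bigl(((1-t)f+ty_N)^pw\bigr).
\]

We may assume that $f\ne0$ and that the finite ratio $R=\|y_N\|_{L^p(w)}/\|f\|_{L^p(w)}$ exceeds $p'$. By Minkowski's inequality, $tR^p\le Q(1+t(R-1))^p$. The choice $t=((p-1)(R-1))^{-1}$ is admissible and gives
\[
 R^p\le p(p')^{p-1}Q(R-1).
\]
Hence $R\le C_p(Q)$.
\end{proof}

\subsection{The rising sun filtration}\label{sec:sun}

We use two standard forms of the rising sun lemma of F.~Riesz; see \cite{Riesz,KLS}.

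\begin{lemma}\label{lem:sun}
\textup{(a)} Let $f\ge0$ be bounded with compact support in $\R$, and let $\lambda>0$. Then $\{M^+f>\lambda\}$ is open and bounded, and $\av f_I=\lambda$ for each of its components $I$.

\textup{(b)} Let $g$ be integrable on a bounded interval $I$, and let $\mu\ge\av g_I$. There is an at most countable family of disjoint subintervals $I_j$ of $I$ such that $\av g_{I_j}=\mu$ for each $j$ and $g\le\mu$ almost everywhere on $I\setminus\bigcup_jI_j$.
\end{lemma}

Part (a) lets us dominate $M^+f$ by a martingale maximal function. Take $f$ as in (a), and fix $\lambda_0>0$ and $\rho>1$. Put
\[
 E_n=\{M^+f>\lambda_0\rho^n\},
\]
and choose $N$ with $E_N=\varnothing$. If $E_0$ is nonempty, equip it with normalized Lebesgue measure. Let $\mathcal F_n$ consist of the measurable sets $B\subseteq E_0$ such that each component of $E_n$ is either contained in $B$ or disjoint from $B$. These $\sigma$-algebras increase with $n$. For integrable $g$,
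\begin{equation}\label{eq:conditional}
 \E(g\mid\mathcal F_n)=
 \begin{cases}
  \av g_I&\text{on each component $I$ of $E_n$},\\
  g&\text{on }E_0\setminus E_n.
 \end{cases}
\end{equation}
In particular $f_n=\lambda_0\rho^n$ on $E_n$. Considering each set $E_n\setminus E_{n+1}$ in turn, we obtain
\begin{equation}\label{eq:domination}
 M^+f\le\rho\,y_N\qquad\text{on }E_0.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $w$ be a weight on $\R$ and let $B>0$. Suppose that $\E(y_N^pw)\le B^p\,\E(f^pw)$ for all $f,\lambda_0,\rho$ as above. Then $\|M^+\|_{L^p(w)\to L^p(w)}\le B$.
\end{lemma}

\begin{proof}
By \eqref{eq:domination}, $\int_{E_0}(M^+f)^pw\le\rho^pB^p\int_\R f^pw$. Let $\rho\downarrow1$ and $\lambda_0\downarrow0$. A general $|f|$ is an increasing limit of bounded functions with compact support, so monotone convergence finishes the proof.
\end{proof}

\subsection{Periodic test functions}

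The \emph{marginal} of a kernel $\Phi$ on $\R^d$ is the kernel $\varphi$ on $\R$ obtained by integrating in $x_2,\dots,x_d$. We regard a function $g$ on $\R$ also as a function on $\R^d$ that depends only on $x_1$. If $g$ is bounded, then $\Phi_t*g(x)=\varphi_t*g(x_1)$.

\begin{lemma}\label{lem:periodic}
Let $f,w$ be positive continuous $1$-periodic functions on $\R$, and let $\mathcal T\subset(0,\infty)$ be finite. If $\Phi$ is a kernel on $\R^d$ with marginal $\varphi$, then
\[
 \|M_\Phi\|_{L^p(w)\to L^p(w)}^p
 \ge\frac{\int_0^1\max_{t\in\mathcal T}(\varphi_t*f)^p\,w\dd x}{\int_0^1f^pw\dd x}.
\]
\end{lemma}

\begin{proof}
Let $R>S$ be positive integers, and put $f^R=f\one_{[-R,R]^d}$. On the cube $[-R+S,R-S]^d$ we have
\[
 |\Phi_t*f^R-\varphi_t*f|\le\|f\|_\infty\int_{|z|>S/t}\Phi(z)\dd z.
\]
Integrate $\max_{t\in\mathcal T}(\Phi_t*f^R)^pw$ over this cube and divide by $\|f^R\|_{L^p(w)}^p=(2R)^d\int_0^1f^pw$. The claim follows on letting first $R\to\infty$ and then $S\to\infty$.
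\end{proof}

\section{Proof of Theorem \ref{thm:Ap}}\label{sec:Ap}

The upper bound follows quickly from Section~\ref{sec:prelim}. The main work is to construct weights that nearly attain it.

\subsection{A realization that is uniform in the scale}

Let $\Gamma:(0,1)\to\R^m$ be integrable, let $0<\delta<1$, and let $n\ge1$ be an integer. With $s_k=(1-\delta)^k$, define
\[
 P_k=\av\Gamma_{(0,s_k)},\qquad
 D_k=\av\Gamma_{(s_{k+1},s_k)},\qquad
 V_k=P_{k+1}-D_k.
\]
Then $P_k=(1-\delta)P_{k+1}+\delta D_k$. These points describe a martingale that moves from $P_k$ either to $P_{k+1}$, or to $D_k$, where it stops. After $n$ steps it is at $D_k$ with probability $\pi_k=\delta s_k$, for $k<n$, and at $P_n$ with probability $\pi_n=s_n$. The segment joining $D_k$ and $P_{k+1}$ is
\begin{equation}\label{eq:segment}
 S_k=\{P_k+\theta V_k:\ \delta-1\le\theta\le\delta\}.
\end{equation}

\begin{proposition}\label{prop:realization}
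Let $\mathcal K$ be a finite set of kernels on $\R$, and let $\varepsilon>0$. There are a continuous $1$-periodic function $g:\R\to\R^m$, disjoint measurable sets $G_0,\dots,G_n\subseteq[0,1)$, and numbers $t_0,\dots,t_{n-1}>0$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] For every $x\in\R$ there is an index $\nu(x)<n$ such that $g(x)\in S_{\nu(x)}$ and
\[
 \dist\bigl(\varphi_t*g(x),\,S_0\cup\dots\cup S_{\nu(x)}\bigr)<\varepsilon
 \qquad(t>0,\ \varphi\in\mathcal K).
\]
\item[\textup{(b)}] For $k<n$ and $\varphi\in\mathcal K$, we have $g=D_k$ and $|\varphi_{t_k}*g-P_k|<\varepsilon$ on $G_k$. On $G_n$ we have $g=P_n$.
\item[\textup{(c)}] $\bigl||G_k|-\pi_k\bigr|<\varepsilon$ for $0\le k\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. Let $h$ be the moving average, over windows of length $\eta$, of the $1$-periodic function that equals $\delta-\one_{[0,\delta)}$ on $[0,1)$. Then $h$ is Lipschitz, has mean zero, and takes values in $[\delta-1,\delta]$. It equals $\delta-1$ on an arc $I\subset\R/\mathbb Z$ of length $\delta-\eta$, and it equals $\delta$ on an arc of length $1-\delta-\eta$. Choose a $1$-periodic Lipschitz function $\psi$ with values in $[0,1]$ that vanishes outside the latter arc and equals one on a subarc $J$ of length $1-\delta-2\eta$. We fix $\eta$ so small that
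\begin{equation}\label{eq:eta}
 \bigl||J|^k|I|-\pi_k\bigr|<\varepsilon\quad(k<n),
 \qquad\bigl||J|^n-\pi_n\bigr|<\varepsilon.
\end{equation}

Let $L$ be a large integer, and write $\chi(a)=\min\{1,\max\{a,0\}\}$. For $0\le k<n$ set
\[
 a_k(x)=\chi\Bigl(n\prod_{j<k}\psi(L^jx)-k\Bigr),
 \qquad
 e_k(x)=a_k(x)\,h(L^kx),
\]
and define
\[
 g=P_0+\sum_{k=0}^{n-1}e_kV_k.
\]
The amplitudes $a_k$ switch off the steps one at a time, beginning with the last. Indeed, $a_0=1$, and
\[
 a_{k+1}(x)>0\quad\Longrightarrow\quad a_k(x)=1\ \text{ and }\ h(L^kx)=\delta.
\]
Let $\nu(x)$ be the largest $k$ with $a_k(x)>0$. Then $e_j(x)=\delta$ for $j<\nu(x)$, and $e_j(x)=0$ for $j>\nu(x)$. Since $P_{j+1}=P_j+\delta V_j$, it follows that
\begin{equation}\label{eq:partial}
 P_0+\sum_{j<k}e_j(x)V_j=
 \begin{cases}
  P_k,&k\le\nu(x),\\
  g(x),&k>\nu(x).
 \end{cases}
\end{equation}
By \eqref{eq:segment}, $g(x)\in S_{\nu(x)}$.

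We next estimate the averages of $e_j$. Below, $c$ denotes constants independent of $L$, $t$ and $x$. The symbol $o(1)$ denotes quantities that tend to zero as $L\to\infty$, uniformly in $x\in\R$, in $\varphi\in\mathcal K$, and in the stated range of $t$. If $|b|\le1$ and $b$ has Lipschitz constant $\Lambda$, then
\[
 |\varphi_t*b(x)-b(x)|
 \le\int_\R|b(x-tz)-b(x)|\varphi(z)\dd z
 \le\int_\R\min\{2,\Lambda t|z|\}\varphi(z)\dd z.
\]
The Lipschitz constants of $e_j$ and $a_j$ are at most $cL^j$ and $cL^{j-1}$, respectively. Dominated convergence therefore gives
\begin{align}
 \varphi_t*e_j&=e_j+o(1)
   &&\text{if }tL^j\le L^{-1/2},\label{eq:slow}\\
 \varphi_t*e_j&=a_j\cdot\bigl(\varphi_t*h(L^j\cdot)\bigr)+o(1)
   &&\text{if }j=0\text{ or }tL^{j-1}\le L^{-1/2}.\label{eq:middle}
\end{align}
We also have
\begin{equation}\label{eq:fast}
 \varphi_t*e_j=o(1)\qquad\text{if }tL^j\ge L^{1/2}.
\end{equation}
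To prove this, let $H$ be a primitive of $h$. It is bounded because $h$ has mean zero. Almost everywhere,
\[
 e_j=L^{-j}\bigl(a_jH(L^j\cdot)\bigr)'-L^{-j}a_j'H(L^j\cdot).
\]
For any $\zeta\in C_c^1(\R)$, integration by parts then yields
\[
 |\varphi_t*e_j|\le\|\varphi-\zeta\|_1+\frac{c\|\zeta'\|_1}{tL^j}+\frac{c\|\zeta\|_1}L.
\]
Since $C_c^1$ is dense in $L^1$, we obtain \eqref{eq:fast}.

Given $t>0$, let $k$ be the least index in $\{0,\dots,n-1\}$ with $tL^k>L^{-1/2}$, and let $k=n-1$ if there is none. Apply \eqref{eq:slow} for $j<k$, \eqref{eq:middle} for $j=k$, and \eqref{eq:fast} for $j>k$. This gives
\[
 \varphi_t*g(x)=P_0+\sum_{j<k}e_j(x)V_j+a_k(x)\,\theta\,V_k+o(1),
\]
where $\theta$ is an average of $h$ and hence lies in $[\delta-1,\delta]$. By \eqref{eq:partial}, the main term belongs to $S_k$ if $k\le\nu(x)$, and it equals $g(x)$ otherwise. This proves (a) for large $L$.

Put $t_k=L^{1/2-k}$. Reading $L^jx$ modulo one, define
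\begin{align*}
 G_k&=\{x\in[0,1):\ L^jx\in J\text{ for }j<k,\ L^kx\in I\}\qquad(k<n),\\
 G_n&=\{x\in[0,1):\ L^jx\in J\text{ for }j<n\}.
\end{align*}
On $G_k$, with $k<n$, we have $\nu=k$ and $e_k=\delta-1$, so $g=D_k$. On $G_n$ every $e_j$ equals $\delta$, so $g=P_n$. At the scale $t_k$, estimate \eqref{eq:slow} applies for $j<k$ and \eqref{eq:fast} applies for $j\ge k$. Thus $\varphi_{t_k}*g=P_k+o(1)$ on $G_k$, which proves (b).

Finally, if $(r_0,\dots,r_{n-1})$ is a nonzero integer vector, then $\sum_jr_jL^j\ne0$ for all large $L$. By Weyl's criterion, the distribution of $(L^jx)_{j<n}$ on $(\R/\mathbb Z)^n$ converges weakly to Haar measure. Hence $|G_k|\to|J|^k|I|$ for $k<n$, and $|G_n|\to|J|^n$. Property (c) follows from \eqref{eq:eta}.
\end{proof}

\subsection{The extremal weights}

For a kernel $\Theta$ on $\R^d$ put
\[
 [w]_{A_p,\Theta}=\sup_{t>0,\ x\in\R^d}\Theta_t*w(x)\bigl(\Theta_t*\sigma(x)\bigr)^{p-1}.
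\]
When $d=1$ and $\Theta=\frac12\one_{[-1,1]}$, this is $[w]_{A_p}$.

\begin{proposition}\label{prop:lower}
Let $\Phi$ and $\Theta$ be any two kernels on $\R^d$. For every $Q\ge1$,
\[
 \sup_{[w]_{A_p,\Theta}\le Q}\|M_\Phi\|_{L^p(w)\to L^p(w)}\ge C_p(Q).
\]
\end{proposition}

\begin{proof}
Suppose first that $Q>1$. Fix $1\le Q_0<Q$ and put $C=C_p(Q_0)$. Define $\alpha\in[0,p-1)$ by $C=p/(p-1-\alpha)$, and set
\[
 \beta=\frac\alpha{p-1},\qquad\gamma=\frac{1+\alpha}p,\qquad
 \Gamma(s)=(s^{-\gamma},s^\alpha,s^{-\beta}).
\]
We have $1-\gamma=1/C$, $1+\alpha=p(C-1)/C$ and $1-\beta=p'/C$. Hence $\Gamma$ is integrable on $(0,1)$, and
\[
 P_0=\Bigl(C,\frac1{1+\alpha},\frac1{1-\beta}\Bigr).
\]
Let $\Psi(x,u,v)=uv^{p-1}$. Equation \eqref{eq:C} says precisely that $\Psi(P_0)=Q_0$.

We claim that, for all sufficiently small $\delta$,
\begin{equation}\label{eq:domain}
 1\le\Psi<Q\qquad\text{on every segment }S_k.
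\end{equation}
Each point of $S_k$ is the mean of $\Gamma$ with respect to a probability measure, so the left inequality follows from H\"older's inequality. The diagonal linear map with entries $s_k^{-\gamma},s_k^\alpha,s_k^{-\beta}$ preserves $\Psi$ and takes $P_0,D_0,S_0$ to $P_k,D_k,S_k$. It is therefore enough to prove the right inequality on $S_0$. As $\delta\to0$, this segment converges to the one joining $P_0$ and $(1,1,1)$. At the point $(1-\theta)P_0+\theta(1,1,1)$, where $0\le\theta\le1$, the value of $\Psi$ is
\[
 Q_0(1+\alpha\theta)(1-\beta\theta)^{p-1}
 \le Q_0e^{\alpha\theta-(p-1)\beta\theta}=Q_0.
\]
Since $Q_0<Q$, the claim follows.

Fix such a $\delta$ and an integer $n$. Apply Proposition~\ref{prop:realization}, taking for $\mathcal K$ the marginals of $\Phi$ and $\Theta$, and write $g=(f,w,v)$. The three components are positive. Since $\Psi(g)\ge1$, we have $\sigma=w^{1-p'}\le v$. By (a), \eqref{eq:domain}, and the compactness of $S_0\cup\dots\cup S_{n-1}$,
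\[
 [w]_{A_p,\Theta}\le\sup_{t,x}\Psi\bigl(\Theta_t*g(x)\bigr)\le Q
\]
as soon as $\varepsilon$ is small enough.

Let $\varphi$ be the marginal of $\Phi$, and write $D_0=(d_1,d_2,d_3)$. Because $1+\alpha-\gamma p=0$, the sets $G_0,\dots,G_{n-1}$ make asymptotically equal contributions to each integral below. The complement of $G_0\cup\dots\cup G_n$ in $[0,1)$ has measure at most $(n+1)\varepsilon$, and $g$ is bounded independently of $\varepsilon$. Thus (b) and (c) give, as $\varepsilon\to0$,
\begin{equation}\label{eq:moments}
\begin{aligned}
 \int_0^1\max_{k<n}(\varphi_{t_k}*f)^p\,w\dd x&\ge n\delta\,C^pd_2-o(1),\\
 \int_0^1f^pw\dd x&=n\delta\,d_1^pd_2+\frac{C^p}{1+\alpha}+o(1).
\end{aligned}
\end{equation}
Apply Lemma~\ref{lem:periodic}, let $\varepsilon\to0$, and then let $n\to\infty$. The supremum in the proposition is therefore at least $C/d_1$. As $\delta\to0$ we have $d_1\to1$. Letting $Q_0\uparrow Q$ completes the proof for $Q>1$.

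If $Q=1$, take $Q_0=1$. Then $\alpha=\beta=0$ and $w=v=1$, so the weight is admissible, and the same computation gives the bound $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ap}]
Let $[w]_{A_p}\le Q$, and consider a filtration from Section~\ref{sec:sun}. By \eqref{eq:conditional}, $w_n\sigma_n^{p-1}$ is at most $Q$ on $E_n$ and equals one elsewhere. Lemmas~\ref{lem:doob} and~\ref{lem:reduction} bound the norm of $M^+$. Reflection preserves the characteristic, so
\begin{equation}\label{eq:onesidedAp}
 \|M^\pm\|_{L^p(w)\to L^p(w)}\le C_p(Q).
\end{equation}
Since $Mf\le\frac12(M^+f+M^-f)$, the same bound holds for $M$. The matching lower bound is Proposition~\ref{prop:lower} with $\Phi=\Theta=\frac12\one_{[-1,1]}$.
\end{proof}

\section{Proof of Theorem \ref{thm:A1}}\label{sec:A1}

For $A_p$ weights we used the condition on the weight only on the intervals of the filtration. For $A_1$ weights we also use it on their subintervals. The next lemma turns this additional information into a linear relation between the means of $w$ and $\sigma$. Level set arguments of this kind are familiar from the reverse H\"older inequality for $A_1$; compare \cite{BSW}.

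\begin{lemma}\label{lem:linear}
Let $[w]_{A_1}\le Q$, let $I$ be a bounded interval, and put $m=\essinf_Iw$. Then
\[
 \av w_I\le pQ\,m-(pQ-1)\,m^{p'}\av\sigma_I.
\]
\end{lemma}

\begin{proof}
The $A_1$ condition forces $m>0$, and by homogeneity we may take $m=1$. Let $\lambda\ge1$. Since $\av w_I\le Q\lambda$, Lemma~\ref{lem:sun}(b) provides disjoint intervals $I_j$ with $\av w_{I_j}=Q\lambda$, outside which $w\le Q\lambda$ almost everywhere. The $A_1$ condition on $I_j$ shows that $w\ge\lambda$ almost everywhere on $I_j$. Consequently,
\[
 \int_{I\cap\{w\ge\lambda\}}(w-Q\lambda)\dd x\le0.
\]
Multiply by $p'\lambda^{-p'-1}$ and integrate over $\lambda\ge1$. Fubini's theorem and the identity
\[
 p'\int_1^w(w-Q\lambda)\lambda^{-p'-1}\dd\lambda=w+(pQ-1)w^{1-p'}-pQ
\]
give the result.
\end{proof}

We return to the notation of Section~\ref{sec:doob}.

\begin{lemma}\label{lem:doobA1}
Suppose that there are $\mathcal F_n$-measurable variables $m_n$ with $0<m_0\le\dots\le m_N\le w$ and
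\begin{equation}\label{eq:hypothesis}
 w_n\le pQ\,m_n-(pQ-1)\,m_n^{p'}\sigma_n\qquad(0\le n\le N).
\end{equation}
Then $\E(y_N^pw)\le K_p(Q)^p\,\E(f^pw)$.
\end{lemma}

\begin{proof}
For $z,x\ge0$ and $v>0$ let
\[
 B(z;x,v)=pp'Q\,z^{p-1}x-(pQ-1)\,z^pv.
\]
As a function of $z$, this is largest at $z=pQx/((pQ-1)v)$. Hence
\begin{equation}\label{eq:young}
 B(z;x,v)\le p'Q\Bigl(\frac{pQ}{pQ-1}\Bigr)^{p-1}x^pv^{1-p}=K_p(Q)^px^pv^{1-p}.
\end{equation}

Put $y_{-1}=z_{-1}=0$ and define an adapted sequence by
\[
 z_n=\begin{cases}
  y_nm_n^{1/(p-1)},&y_n>y_{n-1},\\
  z_{n-1},&y_n=y_{n-1}.
 \end{cases}
\]
Since $m_n$ is nondecreasing, $z_{n-1}\le y_{n-1}m_n^{1/(p-1)}$ for all $n$. We claim that
\begin{equation}\label{eq:step}
 (y_n^p-y_{n-1}^p)\,w_n\le B(z_n;f_n,\sigma_n)-B(z_{n-1};f_n,\sigma_n).
\end{equation}
Both sides vanish where $y_n=y_{n-1}$. Elsewhere $y_n=f_n$, and \eqref{eq:hypothesis} gives, for $0<\lambda\le y_n$,
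\[
 \frac{\mathrm d}{\mathrm d\lambda}B\bigl(\lambda m_n^{1/(p-1)};f_n,\sigma_n\bigr)
 =p\lambda^{p-1}\Bigl(pQ\,m_n\frac{f_n}\lambda-(pQ-1)m_n^{p'}\sigma_n\Bigr)
 \ge p\lambda^{p-1}w_n.
\]
Integrate from $z_{n-1}m_n^{-1/(p-1)}$, which is at most $y_{n-1}$, to $y_n$. This proves \eqref{eq:step}.

The variables $z_n^{p-1}f$ and $z_n^p\sigma$ are bounded by $\|f\|_\infty^pw$ and so are integrable. Both sides of \eqref{eq:step} are linear in $(f_n,w_n,\sigma_n)$, with $\mathcal F_n$-measurable coefficients. Under the expectation we may therefore replace this triple by $(f,w,\sigma)$. Summing over $n$ and using \eqref{eq:young}, we obtain
\[
 \E(y_N^pw)\le\E B(z_N;f,\sigma)\le K_p(Q)^p\,\E(f^pw).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
Let $[w]_{A_1}\le Q$, and consider a filtration from Section~\ref{sec:sun}. Set $m_n=\essinf_Iw$ on each component $I$ of $E_n$, and $m_n=w$ on $E_0\setminus E_n$. Then $0<m_0\le\dots\le m_N\le w$ almost everywhere. Condition \eqref{eq:hypothesis} holds on $E_n$ by Lemma~\ref{lem:linear}, and it is an identity on $E_0\setminus E_n$. Lemmas~\ref{lem:doobA1} and~\ref{lem:reduction}, together with reflection, give
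\begin{equation}\label{eq:onesidedA1}
 \|M^\pm\|_{L^p(w)\to L^p(w)}\le K_p(Q).
\end{equation}
The upper bound for $M$ follows as before.

We prove the lower bound for $M_\varphi$, where $\varphi$ is any kernel on $\R$. Fix $0<b<p'$. By \eqref{eq:moments} with $\alpha=0$, there are a positive continuous $1$-periodic function $F$ and a finite set of scales $\mathcal T$ such that
\[
 \int_0^1\max_{t\in\mathcal T}(\varphi_t*F)^p\dd x\ge b^p\int_0^1F^p\dd x.
\]
Let $W$ be positive, continuous and $1$-periodic, with $[W]_{A_1}\le Q$. Put $\Sigma=W^{1-p'}$, and denote means over a period by $\av\cdot$. For a positive integer $\ell$ consider
\[
 w(x)=W(\ell x),\qquad f(x)=F(x)\Sigma(\ell x).
\]
Then $[w]_{A_1}\le Q$ and $f^pw=F^p\,\Sigma(\ell\,\cdot)$. As $\ell\to\infty$, the functions $W(\ell\,\cdot)$ and $\Sigma(\ell\,\cdot)$ converge weak-$*$ in $L^\infty$ to their means. In particular, $\varphi_t*f\to\av\Sigma\,\varphi_t*F$ pointwise and boundedly for each $t\in\mathcal T$. The numerator and denominator in Lemma~\ref{lem:periodic} thus converge to
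\[
 \av W\av\Sigma^p\int_0^1\max_{t\in\mathcal T}(\varphi_t*F)^p\dd x
 \qquad\text{and}\qquad
 \av\Sigma\int_0^1F^p\dd x.
\]
Letting $b\uparrow p'$, we conclude that
\begin{equation}\label{eq:product}
 \sup_{[w]_{A_1}\le Q}\|M_\varphi\|_{L^p(w)\to L^p(w)}^p\ge(p')^p\av W\av\Sigma^{p-1}.
\end{equation}

It remains to choose $W$. If $Q=1$, take $W=1$. Otherwise fix $1<Q_0<Q$, put $a=1-1/Q_0$, and choose $\delta$ so small that $Q_0(1-\delta)^{-a}<Q$. Let $W$ be the function given by Proposition~\ref{prop:realization} for
\[
 \Gamma(s)=s^{-a},\qquad\mathcal K=\{\one_{[0,1]},\one_{[-1,0]}\}.
\]
Here $P_k=Q_0s_k^{-a}$ and $s_k^{-a}\le D_k\le s_{k+1}^{-a}$, so $S_k\subseteq[s_k^{-a},Q_0s_{k+1}^{-a}]$. Property (a) shows that $W(x)\ge s_{\nu(x)}^{-a}\ge1$ and
\[
 M^\pm W(x)\le Q_0(1-\delta)^{-a}W(x)+\varepsilon\le QW(x)
\]
for every $x$, provided that $\varepsilon$ is small. The mean over an interval containing $x$ is a convex combination of two one-sided means at $x$. Hence $[W]_{A_1}\le Q$.

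For $s_{k+1}<s<s_k$ we have $D_k\le((1-\delta)s)^{-a}$. Properties (b) and (c) therefore give, as $\varepsilon\to0$,
\[
 \av W=Q_0+o(1),\qquad
 \av\Sigma\ge\int_{s_n}^1\bigl((1-\delta)s\bigr)^{a/(p-1)}\dd s-o(1).
\]
Let $\varepsilon\to0$, then $n\to\infty$, and then $\delta\to0$. The last integral tends to $(p-1)Q_0/(pQ_0-1)$. Thus the left side of \eqref{eq:product} is at least
\[
 (p')^pQ_0\Bigl(\frac{(p-1)Q_0}{pQ_0-1}\Bigr)^{p-1}=K_p(Q_0)^p.
\]
Letting $Q_0\uparrow Q$ completes the proof.
\end{proof}

\section{Applications to other maximal functions}

\subsection{Semigroups and convolution kernels}

The upper bound in Corollary~\ref{cor:semigroups} uses Rota's representation \cite{Rota} of $T_{2t}$ by two conditional expectations. The weight causes no difficulty, because it is measurable with respect to the outer conditioning.

\begin{proof}[Proof of Corollary~\ref{cor:semigroups}]
The operator $T_t$ is convolution with $\Phi_{t^{1/(2s)}}$ for an even kernel $\Phi$. The lower bound is thus Proposition~\ref{prop:lower} with $\Theta=\Phi$.

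For the upper bound, let $[w]_{A_p,T}\le Q$, let $f\ge0$ be bounded with compact support, and fix times $t_0>\dots>t_N>0$. Let $(X_t)$ be the symmetric L\'evy process with $T_tg(x)=\E g(x+X_t)$. For $z\in\R^d$ set
\[
 Y_k=z+X_{t_0-t_k},\qquad Y=z+X_{t_0},
\]
and let $\mathcal F_k$ be generated by $Y_0,\dots,Y_k$. Then $\E(g(Y)\mid\mathcal F_k)=T_{t_k}g(Y_k)$ for $g\ge0$. Lemma~\ref{lem:doob} applies to $f(Y)$ and $w(Y)$ and gives
\[
 \E\Bigl(\max_k\bigl(T_{t_k}f(Y_k)\bigr)^p\,w(Y)\Bigr)\le C_p(Q)^p\,\E\bigl(f(Y)^pw(Y)\bigr).
\]
Integrate in $z$ and substitute $x=z+X_{t_0}$. With $\xi_k=X_{t_0}-X_{t_0-t_k}$, we obtain
\[
 \int_{\R^d}\E\Bigl(\max_k\bigl(T_{t_k}f(x-\xi_k)\bigr)^p\Bigr)w(x)\dd x
 \le C_p(Q)^p\int_{\R^d}f^pw\dd x.
\]
The variable $-\xi_k$ has the law of $X_{t_k}$, so $\E\,T_{t_k}f(x-\xi_k)=T_{2t_k}f(x)$. By Jensen's inequality,
\[
 \bigl\|\max_kT_{2t_k}f\bigr\|_{L^p(w)}\le C_p(Q)\|f\|_{L^p(w)}.
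\]
Since $T_tf(x)$ is continuous in $t>0$, rational times suffice to compute $T^*f$. Monotone convergence, first in the set of times and then in $f$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernels}]
The upper bounds for $M^\pm$ are \eqref{eq:onesidedAp} and \eqref{eq:onesidedA1}. An even kernel that is nonincreasing on $(0,\infty)$ is a mixture of normalized indicators of centered intervals, so $M_\varphi f\le Mf$. The lower bounds were proved for all kernels: in Proposition~\ref{prop:lower}, with $\Theta=\frac12\one_{[-1,1]}$, and in the proof of Theorem~\ref{thm:A1}.
\end{proof}

\subsection{Uncentered and higher-dimensional averages}\label{sec:HL}

Let $\widetilde M$ be the uncentered Hardy--Littlewood maximal operator on $\R$.

\begin{corollary}
For $1<p<\infty$ and $Q\ge1$,
\[
 C_p(Q)\le\sup_{[w]_{A_p}\le Q}\|\widetilde M\|_{L^p(w)\to L^p(w)}\le\bigl(2C_p(Q)^p-1\bigr)^{1/p}.
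\]
The same holds with $A_1$ and $K_p(Q)$ in place of $A_p$ and $C_p(Q)$. The lower bound $C_p(Q)$ also holds in every dimension for the centered maximal operator over balls, or over cubes with sides parallel to the axes, when the $A_p$ characteristic is taken over the same sets.
\end{corollary}

\begin{proof}
We have $Mf\le\widetilde Mf=\max\{M^+f,M^-f\}$, and $M^\pm f\ge|f|$ almost everywhere. Hence
\[
 (\widetilde Mf)^p+|f|^p\le(M^+f)^p+(M^-f)^p.
\]
The first two assertions now follow from Theorems~\ref{thm:Ap} and~\ref{thm:A1} together with \eqref{eq:onesidedAp} and \eqref{eq:onesidedA1}. For the last one, apply Proposition~\ref{prop:lower} with $\Phi=\Theta$ equal to the normalized indicator of the ball or the cube.
\end{proof}

\end{document}
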